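# Modularity of Drinfeld centers without semisimplicity, pivotality or linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruguières and Virelizier proved that the center of a pivotal fusion category $\mathcal C$ over a commutative ring is modular of dimension $\dim(\mathcal C)^2$, and they characterized the invertibility of $\dim\mathcal C$. We extend all three statements to rigid categories that need not be pivotal, semisimple, abelian or even additive. For modularity we assume only that the relevant coends exist and that the central monad has a left adjoint. The results apply to all finite tensor categories over arbitrary commutative rings. The adjoint hypothesis cannot be dropped: we construct a spherical category with the required coends whose center is a non-trivial symmetric fusion category.

## 1. Introduction

A braided rigid category is *modular* if it has a coend $\int^V V^*\otimes V$ and the canonical Hopf pairing on this coend is non-degenerate [Ly, BV13].

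### Known results

Müger [Mü] proved that the center $\mathcal Z(\mathcal C)$ of a spherical fusion category of non-zero dimension over an algebraically closed field is modular of dimension $\dim(\mathcal C)^2$. This has been extended in two directions.

**Over a commutative ring.** Bruguières and Virelizier [BV13] proved the same for *pivotal fusion* categories of any dimension. They also proved that $\dim\mathcal C$ is invertible if and only if every half braiding is a retract of a free one.

**Over a field.** The center of a finite tensor category over an algebraically closed field is factorizable [ENO04], hence modular by Shimizu's theorem [Sh2, Theorem 1.1]; see also [BJSS]. The dimension criterion for non-pivotal fusion categories over such fields is in [ENO05] and [DSPS, §2.6]. Sanford [Sa] computes Frobenius–Perron dimensions of centers over other fields. Décoppet and Stroiński [DS26] show that, over a perfect field, a finite pre-tensor category whose center is a finite tensor category is Morita equivalent to a finite tensor category, so that no new modular centers arise this way.

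To my knowledge these are the most general results available. All of them concern finite linear categories, and the result over rings requires semisimplicity and a pivotal structure.

### New results

Let $\mathcal C$ be any essentially small rigid monoidal category. Consider the following hypotheses.

- **(H1)** The coend $Z(X)=\int^Y Y^*\otimes X\otimes Y$ exists for every $X$, and $\mathcal Z(\mathcal C)$ has a coend.
- **(H2)** The functor $Z\colon\mathcal C\to\mathcal C$ has a left adjoint.
- **(H3)** Each $\eta_X\colon X\to Z(X)$ is an equalizer of some pair of morphisms.

Here $i_{X,Y}\colon Y^*\otimes X\otimes Y\to Z(X)$ denotes the coprojection and $\eta_X=i_{X,\mathbb 1}$. The objects $Z(X)$ carry the *free* half braidings.

In §2 we define the dimension of any rigid category with a coend, extending the definitions of [BV13]. A *Reynolds operator* is a natural endomorphism $p$ of the identity functor such that $p_{\mathbb 1}=\mathrm{id}$ and
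$$i_{\mathbb 1,X}\circ(\mathrm{id}\otimes p_X)=\eta_{\mathbb 1}\circ\mathrm{ev}_X\circ(\mathrm{id}\otimes p_X)\quad\text{for all }X.$$

**Theorem A.** *Assume (H1) and (H2).*

*(a) The center $\mathcal Z(\mathcal C)$ is modular.*

*If (H3) also holds, then:*

*(b) $\dim\mathcal Z(\mathcal C)=\dim(\mathcal C)^2$.*

*(c) $\dim\mathcal C$ is invertible if and only if $\mathcal C$ has a Reynolds operator and every half braiding is a retract of a free one.*

Three families of examples are immediate. In each, Lemma 1 below gives the coend of the center.

1. *Fusion categories over a commutative ring, pivotal or not.* Here $Z(X)=\bigoplus_i i^*\otimes X\otimes i$, with left adjoint $X\mapsto\bigoplus_i i^{**}\otimes X\otimes{}^*i$. The maps $\eta_X$ split, and projection onto the $\mathbb 1$-isotypic component is a Reynolds operator. So Theorem A contains Theorems 2.1 and 2.2 of [BV13] and removes their pivotality assumption.
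2. *Any braided rigid category with a coend $C$.* Here $Z(X)\cong X\otimes C$ and $\eta_X$ splits.
3. *Sets graded by an arbitrary group $\Gamma$, with degree-preserving relations as morphisms.* We bound cardinalities by an infinite cardinal $\ge|\Gamma|$. Disjoint unions are biproducts, so the formulas of the first example hold with $i$ running over $\Gamma$. This category is not additive and can have infinitely many simple objects.

In §7 we define finite (multi)tensor categories over a commutative ring. They include the usual ones over an algebraically closed field, and the lattices over a finite projective Hopf algebra.

**Theorem B.** *Let $k$ be any commutative ring.*

*(a) The center of a finite multitensor category over $k$ has a coend and is modular.*

*(b) If $\mathcal C$ is a finite tensor category over $k$, then $\dim\mathcal Z(\mathcal C)=\dim(\mathcal C)^2$. Moreover, $\dim\mathcal C$ is invertible in $k$ if and only if every surjective morphism of $\mathcal Z(\mathcal C)$ splits.*

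Modularity does not follow from (H1) alone.

**Theorem C.** *For every finite group $G\neq1$ there is a spherical $\mathbb C[s]$-linear category $\mathcal C$ satisfying (H1), with $\mathrm{End}(\mathbb 1)=\mathbb C[s]$ and with Hom modules free of finite rank, whose center is the symmetric fusion category $\mathrm{Rep}_{\mathbb C[s]}(G)$. This center is not modular.*

Hypothesis (H3) cannot be dropped from Theorem A(b) either. The category of $n\times n$ matrices of vector spaces has dimension $n$, while its center has dimension $1$.

The proof of Theorem A identifies the canonical pairing with the interchange of an end and a coend, and inverts that interchange using integrals. The monadic description of the center and its coend is due to [DS07, BV12]. Our integrals are modeled on Shimizu's integrals for finite tensor categories [Sh1, Sh3]. Proposition 5 generalizes the Larson–Radford formula for $\mathrm{Tr}(S^2)$ [LR]; compare [Sh1] for the unimodular pivotal case over a field.

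## 2. The Drinfeld map as an interchange map

### Conventions

Monoidal categories are strict. We write $XY$ for the tensor product of *objects*. For morphisms, juxtaposition is composition and binds more tightly than $\otimes$. An object also denotes its identity morphism.

The duality maps are $\mathrm{ev}_X\colon X^*X\to\mathbb 1$ and $\mathrm{coev}_X\colon\mathbb 1\to XX^*$. We identify $(XY)^*=Y^*X^*$ and $({}^*X)^*=X$. Tensoring with an object preserves limits and colimits.

Put $\mathcal B=\mathcal Z(\mathcal C)$. The half braiding of $V\in\mathcal B$ is $\sigma^V_X\colon VX\to XV$, and the double braiding is $m_{V,W}=\sigma^W_V\sigma^V_W$. We often omit the forgetful functor $U\colon\mathcal B\to\mathcal C$.

### Dimension

Let $\mathcal A$ be a rigid category with a coend $\iota_V\colon V^*V\to L$. The two duality functors are anti-equivalences, so both $L^*$ and ${}^*L$ are ends $\int_W WW^*$. Fix such an end $\pi_W\colon E\to WW^*$, and let $a_W\colon EW\to W$ be the transpose of $\pi_W$. We obtain two perfect pairings $e\colon EL\to\mathbb 1$ and $e'\colon LE\to\mathbb 1$, given by
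$$
\begin{aligned}
e(E\otimes\iota_V)&=\mathrm{ev}_V(a_{V^*}\otimes V),\\
e'(\iota_V\otimes E)&=\mathrm{ev}_V(V^*\otimes\mathrm{ev}_{{}^*V}\otimes V)(V^*V\otimes\pi_{{}^*V}).
\end{aligned}\tag{1}
$$
Let $\gamma\colon\mathbb 1\to LE$ be the unique morphism with $(L\otimes e)(\gamma\otimes L)=\mathrm{id}_L$. Define
$$\dim\mathcal A=e'\gamma\in\mathrm{End}(\mathbb 1).$$
If $\mathcal A$ is pivotal, then $e'$ is the right evaluation of $L$, so this is the dimension of $L$, as in [BV13]. For a fusion category it is the sum of the squared norms of the simple objects, which is the usual global dimension.

### Free half braidings

Suppose the coends $Z(X)$ exist. By [DS07, BV12], $U$ has a left adjoint $F$ with $UF=Z$ and unit $\eta$, and
$$
\begin{aligned}
i_{X,Y}&=(\mathrm{ev}_Y\otimes Z(X))\bigl(Y^*\otimes\sigma^{FX}_Y(\eta_X\otimes Y)\bigr)\\
&=(Z(X)\otimes\mathrm{ev}_Y)\bigl((\sigma^{FX}_{Y^*})^{-1}(Y^*\otimes\eta_X)\otimes Y\bigr).
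\end{aligned}\tag{2}
$$
The two expressions agree by naturality of $\sigma$ with respect to $\mathrm{ev}_Y$.

Let $V,V',W\in\mathcal B$. By adjunction and duality, each morphism $h\colon VPV'\to W$ of $\mathcal C$ extends uniquely along $V\otimes\eta_P\otimes V'$ to a morphism $\bar h\colon VF(P)V'\to W$ of $\mathcal B$. Consequently the morphism
$$\kappa\colon F(VPV')\to VF(P)V',\qquad\kappa\,\eta_{VPV'}=V\otimes\eta_P\otimes V',$$
is an isomorphism in $\mathcal B$. For $h\colon PV\to W$, equation (2) and the compatibility of $\bar h$ with half braidings give
$$\bar h(i_{P,X}\otimes V)=(\mathrm{ev}_X\otimes W)\bigl(X^*\otimes\sigma^W_X(h\otimes X)(P\otimes(\sigma^V_X)^{-1})\bigr).\tag{3}$$

Let $Z_0\colon F(\mathbb 1)\to\mathbb 1$ extend $\mathrm{id}_{\mathbb 1}$, and let $\Delta_{P,Q}\colon F(PQ)\to F(P)F(Q)$ extend $\eta_P\otimes\eta_Q$. Every morphism $F(X)\to\mathbb 1$ factors through $Z_0$, and $F(\mathbb 1)V\cong F(V)$. Hence, as in [BV07],
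$$\text{every half braiding is a retract of a free one}\iff Z_0\text{ has a section in }\mathcal B.\tag{4}$$

Dually, $R(X)=F({}^*X)^*$ is right adjoint to $U$. Write $\epsilon$ for the counit and $Z'=UR$. Then $Z'(X)=\int_YYXY^*$. Explicitly, every natural family $MY\to YX$ equals $\rho_{X,Y}(f\otimes Y)$ for a unique $f\colon M\to Z'(X)$, where
$$\rho_{X,Y}=(Y\otimes\epsilon_X)\sigma^{RX}_Y .$$

Unless stated otherwise, $L$ and $E$ now denote the coend and the end of $\mathcal B$.

**Lemma 1** (compare [BV12]). *The coend $L$ exists if and only if $\int^XZ(X)^*X$ exists in $\mathcal C$. In that case, in $\mathcal C$,*
$$L=\int^XZ(X)^*X=\int^XX^*Z'(X),\qquad E=\int_YZ(Y)Y^*.$$
*The coprojections are $j_X=\iota_{FX}(Z(X)^*\otimes\eta_X)$ and $j'_X=\iota_{RX}(\epsilon_X^*\otimes Z'(X))$. The projections are the transposes of $b_Y=a_{FY}(E\otimes\eta_Y)\colon EY\to Z(Y)$.*

*Proof.* Having both adjoints, $U$ preserves limits and colimits. It also creates colimits, because half braidings pass to any colimit preserved by tensoring. For functors $J\colon\mathcal B\to\mathcal C$ and $K\colon\mathcal C\to\mathcal C$, composition with $\eta$, respectively $\epsilon$, gives bijections
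$$\mathrm{Nat}(KU,J)\cong\mathrm{Nat}(K,JF),\qquad\mathrm{Nat}(J,KU)\cong\mathrm{Nat}(JR,K).$$
Apply both to natural families $V\to VM$, which are the transposes of dinatural families $V^*V\to M$. This gives the assertions about $L$. Applying the first to natural families $MV\to V$ gives the assertion about $E$. ∎

### The canonical pairing

Assume (H1). The canonical pairing $\omega\colon LL\to\mathbb 1$ and the Drinfeld map $\Phi\colon L\to E$ are defined by
$$
\begin{aligned}
\omega(\iota_V\otimes\iota_W)&=(\mathrm{ev}_V\otimes\mathrm{ev}_W)(V^*\otimes m_{V,W^*}\otimes W),\\
a_W(\Phi\iota_V\otimes W)&=(\mathrm{ev}_V\otimes W)(V^*\otimes m_{V,W}).
\end{aligned}
$$
The other convention for $\omega$ in the literature differs by the antipode, which does not affect non-degeneracy. We have
$$\omega=e(\Phi\otimes L)=e'(L\otimes\Phi).\tag{5}$$
The first equality is immediate from (1). For the second, (1) gives
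$$e'(\iota_V\otimes\Phi\iota_W)=\mathrm{ev}_V\bigl(V^*\otimes\mathrm{ev}_{W\,{}^*V}(VW^*\otimes m_{W,{}^*V})\otimes V\bigr)(V^*VW^*W\otimes\mathrm{coev}_{{}^*V}).$$
Move $m_{W,{}^*V}$ across the evaluation, where it becomes its dual $m_{V,W^*}$, and cancel the zigzag. The result is $\omega(\iota_V\otimes\iota_W)$.

By (5), $\mathcal B$ is modular if and only if $\Phi$ is invertible.

**Proposition 2.** *Under (H1),*
$$b_Y(\Phi j'_X\otimes Y)=i_{Y,X}(X^*\otimes\rho_{X,Y}).\tag{6}$$
*In other words, $U\Phi$ is the canonical interchange morphism*
$$\int^X\!\!\int_YX^*YXY^*\longrightarrow\int_Y\int^XX^*YXY^*.$$
*The center is modular if and only if this morphism is invertible.*

*Proof.* Put $V=R(X)$ and $W=F(Y)$. The left side of (6) is
$$(\mathrm{ev}_X\otimes W)\bigl(X^*\otimes(\epsilon_X\otimes W)\sigma^W_V\sigma^V_W(V\otimes\eta_Y)\bigr).$$
Half braidings are natural with respect to all morphisms of $\mathcal C$, so
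$$(\epsilon_X\otimes W)\sigma^W_V\sigma^V_W(V\otimes\eta_Y)=\sigma^W_X(\eta_Y\otimes\epsilon_X)\sigma^V_Y=\sigma^W_X(\eta_Y\otimes X)\rho_{X,Y}.$$
Now (6) follows from (2). The last assertion holds because $U$ reflects isomorphisms. ∎

## 3. Integrals

In §§3–6 we assume (H1) and (H2).

### Reduction to split idempotents

We may replace $\mathcal C$ by its idempotent completion. Natural transformations and adjunctions extend uniquely to the completion, and limits and colimits are preserved. So $Z$ and its left adjoint extend. By Lemma 1, the data $L,E,e,e',\Phi$ do not change. Neither do the two conditions in Theorem A(c), by (4).

Hypothesis (H3) also persists. Suppose $\eta_X$ is the equalizer of $f,f'\colon Z(X)\to M$, and $Z(\eta_X)v=\eta_{Z(X)}v$. Then $\eta_Mfv=Z(f\eta_X)v=\eta_Mf'v$, so $v$ factors through $\eta_X$. Thus $\eta_X$ is the equalizer of the natural pair $Z(\eta_X),\eta_{Z(X)}$, and this property passes to retracts.

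We therefore assume that idempotents split in $\mathcal C$.

### Construction

**Lemma 3.** *There are $N\in\mathcal C$ and $t\in\mathcal B(\mathbb 1,F(N))$ such that $h\mapsto F(h)t$ is a bijection $\mathcal C(N,Q)\to\mathcal B(\mathbb 1,F(Q))$ for every $Q$.*

*Proof.* Since $Z_0\eta_{\mathbb 1}=\mathrm{id}$, the object $\mathbb 1$ is a retract of $Z(\mathbb 1)^*$ in $\mathcal C$. So the functor $Q\mapsto\mathcal B(\mathbb 1,F(Q))$ is a retract of
$$\mathcal B\bigl(\mathbb 1,F(QZ(\mathbb 1)^*)\bigr)\cong\mathcal B\bigl(\mathbb 1,F(Q)F(\mathbb 1)^*\bigr)\cong\mathcal B(F(\mathbb 1),F(Q))\cong\mathcal C(\mathbb 1,Z(Q)).$$
The last functor is representable by (H2). Since idempotents split, so is any retract of it. ∎

For $V,V',W\in\mathcal B$ and a morphism $h\colon VNV'\to W$ of $\mathcal C$, define its *average*
$$\langle h\rangle=\bar h(V\otimes t\otimes V')\in\mathcal B(VV',W).$$
By uniqueness of $\bar h$, averaging commutes with composition by morphisms of $\mathcal B$ in $V,V',W$, and with tensoring by objects of $\mathcal B$. It therefore commutes with transposing $V$ and $V'$. Lemma 3, applied to ${}^*V\,Q\,V'^*$, and the invertibility of $\kappa$ now show that
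$$\mathcal C(VNV',Q)\to\mathcal B(VV',F(Q)),\qquad h\mapsto\langle\eta_Qh\rangle,\tag{7}$$
is a bijection. Define $\lambda_Q\colon NZ(Q)\to Q$ and $\lambda'_Q\colon Z(Q)N\to Q$ by
$$\langle\eta_Q\lambda_Q\rangle=\mathrm{id}_{F(Q)}=\langle\eta_Q\lambda'_Q\rangle.$$

**Lemma 4.** *The morphisms $\lambda_Q$ and $\lambda'_Q$ are natural in $Q$, and:*

*(i) $\lambda'_Q=\lambda_Q\sigma^{FQ}_N$.*

*(ii) $\lambda_N(N\otimes t)=\mathrm{id}_N=\lambda'_N(t\otimes N)$.*

*(iii) For $V\in\mathcal B$, $\lambda_{PV}=(\lambda_P\otimes V)(N\otimes\kappa)$ and $\lambda'_{VP}=(V\otimes\lambda'_P)(\kappa\otimes N)$.*

*(iv) $(\lambda_P\otimes Z(Q))(N\otimes\Delta_{P,Q})=(P\otimes\eta_Q)\lambda_{PQ}$ and $(Z(P)\otimes\lambda'_Q)(\Delta_{P,Q}\otimes N)=(\eta_P\otimes Q)\lambda'_{PQ}$.*

*Proof.* We compare images under the bijection (7). For $f\colon Q\to Q'$, both $f\lambda_Q$ and $\lambda_{Q'}(N\otimes Z(f))$ map to $F(f)$. This gives naturality.

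(i) For $h\colon NV\to W$, the extension of $h\sigma^V_N$ is $\bar h\sigma^V_{Z(N)}$. Since $\sigma^V_{Z(N)}(V\otimes t)=t\otimes V$, we get $\langle h\sigma^V_N\rangle=\langle h\rangle$.

(ii) All three morphisms map to $t$.

(iii) We have $\kappa\langle\eta_{PV}(\lambda_P\otimes V)\rangle=\langle\eta_P\lambda_P\rangle\otimes V=\mathrm{id}$. So $(\lambda_P\otimes V)(N\otimes\kappa)$ maps to $\kappa^{-1}\kappa=\mathrm{id}$.

(iv) Use $\Delta_{P,Q}=\kappa F(P\otimes\eta_Q)$, then (iii) with $V=F(Q)$, then naturality.

The remaining assertions about $\lambda'$ follow in the same way, with left and right exchanged. ∎

### Two reproducing formulas

A family $h_X\colon P\,X^*NX\,P'\to M$, dinatural in $X$, induces a morphism $PZ(N)P'\to M$. We denote its composite with $P\otimes t\otimes P'$ by
$$\oint_Xh_X\colon PP'\to M.$$
This operation commutes with tensoring, and with composition in $P$, $P'$ and $M$. Define
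$$
\begin{aligned}
g_{X,Q}&=(\lambda_Q\otimes X)\bigl(N\otimes(\sigma^{FQ}_X)^{-1}\bigr)\colon NXZ(Q)\to QX,\\
\ell_{X,Q}&=g_{X,Q}(NX\otimes\eta_Q)\colon NXQ\to QX.
\end{aligned}
$$
Both are natural in $X$ and $Q$. By (3) and (2), the equation $\langle\eta_Q\lambda_Q\rangle=\mathrm{id}$ reads
$$\oint_Xi_{Q,X}(X^*\otimes g_{X,Q})=\mathrm{id}_{Z(Q)}.\tag{8}$$
The second form of (2) and the multiplicativity of $\sigma$ give
$$g_{X,Q}(NX\otimes i_{Q,Y})=(QX\otimes\mathrm{ev}_Y)(\ell_{XY^*,Q}\otimes Y).$$
Hence (8) implies, for every dinatural family $h_Y\colon PY^*QY\to M$,
$$h_Y=\oint_X(h_X\otimes\mathrm{ev}_Y)(PX^*\otimes\ell_{XY^*,Q}\otimes Y).\tag{9}$$

## 4. Proof of Theorem A(a)

The morphisms $g_{X,Y}(NX\otimes b_Y)\colon NXEY\to YX$ are natural in $X$ and $Y$. So there is a unique natural family $u_X\colon NXE\to Z'(X)$ with
$$\rho_{X,Y}(u_X\otimes Y)=g_{X,Y}(NX\otimes b_Y).$$
Define a morphism of $\mathcal C$ by
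$$\Psi=\oint_Xj'_X(X^*\otimes u_X)\colon E\to L.$$
By (6) and (8),
$$
\begin{aligned}
b_Y(\Phi\Psi\otimes Y)&=\oint_Xi_{Y,X}\bigl(X^*\otimes\rho_{X,Y}(u_X\otimes Y)\bigr)\\
&=\Bigl(\oint_Xi_{Y,X}(X^*\otimes g_{X,Y})\Bigr)b_Y=b_Y .
\end{aligned}
$$
Lemma 1 gives $\Phi\Psi=\mathrm{id}_E$.

For any $f\colon P\to L$ in $\mathcal C$, equation (5) now gives
$$e'(f\otimes E)=e'(f\otimes\Phi\Psi)=e(\Phi f\otimes\Psi).$$
Since $e'$ is perfect, $\Phi f$ determines $f$. So $U\Phi$ is both a monomorphism and a split epimorphism. Hence $\Phi$ is invertible and $\mathcal B$ is modular. ∎

## 5. Proof of Theorem A(b)

Put $d=\dim\mathcal C$, and define morphisms $N\to\mathbb 1$ by
$$\nu=\lambda_{\mathbb 1}(N\otimes\eta_{\mathbb 1}),\qquad\nu'=\lambda'_{\mathbb 1}(\eta_{\mathbb 1}\otimes N).$$

We compute both dimensions by constructing the copairing $\gamma$. Let $\mathcal A$ be $\mathcal C$ or $\mathcal B$, and for the moment let $L,E$ be the coend and end of $\mathcal A$. Fix $V\in\mathcal A$, and let $\beta_W\colon PW\to V^*VW$ be morphisms of $\mathcal C$, natural in $W\in\mathcal A$. There is a unique $\hat\beta\colon P\to V^*VE$ with $(V^*V\otimes a_W)(\hat\beta\otimes W)=\beta_W$. The morphism
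$$[\beta]=(\iota_V\otimes E)\hat\beta\colon P\to LE$$
depends only on the family $(\iota_V\otimes W)\beta_W$. The formulas (1) give two rules.

- **(T1)** $(L\otimes e)([\beta]\otimes\iota_W)=(\iota_V\otimes\mathrm{ev}_W)(\beta_{W^*}\otimes W)$.
- **(T2)** If $r\colon P\to V^*V$ satisfies $(V^*\otimes\mathrm{ev}_{{}^*V})\beta_{{}^*V}=(V^*\otimes\mathrm{ev}_{{}^*V})(r\otimes{}^*V)$, then $e'[\beta]=\mathrm{ev}_Vr$.

**Proposition 5.** $d=\oint_X\mathrm{ev}_X(X^*\otimes\nu\otimes X)=\langle\nu\rangle$.

*Proof.* Take $\mathcal A=\mathcal C$, $V=X$ and $\beta^X_W=X^*\otimes\ell_{XW,\mathbb 1}$. By (T1) and (9), applied to $h_Y=i_{\mathbb 1,Y}$, the copairing is $\gamma=\oint_X[\beta^X]$. Naturality of $\ell$ gives $\mathrm{ev}_{{}^*X}\,\ell_{X\,{}^*X,\mathbb 1}=\nu\otimes\mathrm{ev}_{{}^*X}$. So (T2) applies with $r=X^*\otimes\nu\otimes X$, which proves the first equality. The second follows from (3). ∎

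Until the end of §6, assume (H3) as well.

**Lemma 6.**

*(i) If $f,f'\colon P\to M$ and $h,h'\colon P'\to\mathbb 1$ satisfy $f\otimes h=f'\otimes h'$, then $f\otimes X\otimes h=f'\otimes X\otimes h'$ for all $X$. In particular, $\alpha\otimes X=X\otimes\alpha$ for $\alpha\in\mathrm{End}(\mathbb 1)$.*

*(ii) $\ell_{\mathbb 1,X}=\lambda_X(N\otimes\eta_X)=\nu\otimes X$ and $\lambda'_X(\eta_X\otimes N)=X\otimes\nu'$.*

*(iii) $N\otimes\nu'=\nu\otimes N$ and $d\otimes\nu'=d\otimes\nu$.*

*Proof.* The identities in (i) and (ii) are natural in $X$, and $\eta_X$ is monic. So it suffices to prove them when $X$ underlies an object $V$ of $\mathcal B$. Then (i) follows from $f\otimes V\otimes h=(f\otimes h\otimes V)(P\otimes\sigma^V_{P'})$, and (ii) follows from Lemma 4(iii) with $P=\mathbb 1$.

For (iii), evaluate $(\lambda_N\otimes\lambda'_{\mathbb 1})(N\otimes\Delta_{N,\mathbb 1}\otimes N)$ using each of the two formulas of Lemma 4(iv), together with (ii). This gives $\lambda_N\otimes\nu'=\nu\otimes\lambda'_N$. Precomposing with $N\otimes t\otimes N$ and using Lemma 4(ii) yields $N\otimes\nu'=\nu\otimes N$.

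Composing with $\nu$ gives $\nu\otimes\nu'=\nu\otimes\nu$. By (i), $\nu\otimes X\otimes\nu'=\nu\otimes X\otimes\nu$ for all $X$. Proposition 5 now gives $d\otimes\nu'=d\otimes\nu$. ∎

Now take $\mathcal A=\mathcal B$. For $T,X\in\mathcal C$, define $q_{T,X}\colon T^*X^*NT\to Z(X)^*$ by
$$\mathrm{ev}_{Z(X)}(q_{T,X}\otimes Z(X))=\mathrm{ev}_{XT}(T^*X^*\otimes g_{T,X}).$$
It is natural in $X$ and dinatural in $T$. Therefore
$$h_{T,X}=j_X(q_{T,X}\otimes X)\colon T^*X^*NTX\to L$$
is dinatural in each variable.

**Step 1: the dual of (8).** Let $W=F(Y)$ and
$$w_{T,Y}=T^*\otimes(\eta_Y^*\otimes NT)(\sigma^{W^*}_{NT})^{-1}\colon T^*NTW^*\to T^*Y^*NT.$$
We claim that
$$\oint_Tq_{T,Y}w_{T,Y}=\mathrm{id}_{W^*}.\tag{10}$$
By (8) and the identity $W^*\otimes t=(\sigma^{W^*}_{Z(N)})^{-1}(t\otimes W^*)$,
$$\mathrm{ev}_W=\oint_T\mathrm{ev}_W\bigl(W^*\otimes i_{Y,T}(T^*\otimes g_{T,Y})\bigr)\bigl((\sigma^{W^*}_{T^*NT})^{-1}\otimes W\bigr).$$
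The second form of (2), and the fact that $\mathrm{ev}_W$ is a morphism of $\mathcal B$, give
$$\mathrm{ev}_W(W^*\otimes i_{Y,T})\bigl((\sigma^{W^*}_{T^*})^{-1}\otimes YT\bigr)=\mathrm{ev}_{YT}(T^*\otimes\eta_Y^*\otimes YT).$$
Since $\sigma_{T^*NT}^{-1}=(\sigma_{T^*}^{-1}\otimes NT)(T^*\otimes\sigma_{NT}^{-1})$, the integrand above equals $\mathrm{ev}_W(q_{T,Y}w_{T,Y}\otimes W)$. This proves (10).

**Step 2: the copairing.** Take $V=F(X)$ and $P=T^*X^*NXNT$. For $W\in\mathcal B$ set
$$\beta^{T,X}_W=(q_{T,X}\otimes\eta_X\otimes W)(T^*X^*\otimes\ell_{XW,NT})\bigl(T^*X^*NX\otimes(\sigma^W_{NT})^{-1}\bigr).$$
This is natural in $W\in\mathcal B$. Composing with $\iota_V\otimes W$ turns the first factor into $h_{T,X}\otimes W$, so $[\beta^{T,X}]$ is dinatural in $X$ and in $T$. Put
$$\gamma=\oint_T\oint_X[\beta^{T,X}].$$
For $Y\in\mathcal C$ we compute
$$
\begin{aligned}
(L\otimes e)(\gamma\otimes j_Y)&=\oint_T\oint_X(\iota_{FX}\otimes\mathrm{ev}_{Z(Y)})(\beta^{T,X}_{F(Y)^*}\otimes\eta_Y)\\
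&=\oint_T\Bigl(\oint_X(h_{T,X}\otimes\mathrm{ev}_Y)(T^*X^*\otimes\ell_{XY^*,NT}\otimes Y)\Bigr)(w_{T,Y}\otimes Y)\\
&=\oint_Th_{T,Y}(w_{T,Y}\otimes Y)\\
&=j_Y.
\end{aligned}
$$
The four equalities use, in order, (T1), naturality of $\ell$ with respect to $X\otimes\eta_Y^*$, equation (9) with $Q=NT$, and (10). By Lemma 1, $\gamma$ is the copairing of $e$.

**Step 3: the contraction.** Keep $V=F(X)$. Apply naturality of $\ell$ to $\mathrm{ev}_{{}^*V}(\eta_X\otimes{}^*V)\colon X\,{}^*V\to\mathbb 1$. Then use $\ell_{\mathbb 1,NT}=\nu\otimes NT$ and
$$(\mathrm{ev}_{{}^*V}\otimes NT)\bigl(V\otimes(\sigma^{{}^*V}_{NT})^{-1}\bigr)=(NT\otimes\mathrm{ev}_{{}^*V})(\sigma^V_{NT}\otimes{}^*V).$$
This shows that (T2) applies to $\beta^{T,X}$ with
$$r=(q_{T,X}\otimes V)\bigl(T^*X^*\otimes\nu\otimes\sigma^V_{NT}(\eta_X\otimes NT)\bigr).$$
Lemma 4(i) gives $g_{T,X}\sigma^V_{NT}=\lambda'_X\otimes T$. By the definition of $q$ and Lemma 6(ii),
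$$\mathrm{ev}_Vr=\mathrm{ev}_{XT}(T^*X^*\otimes\nu\otimes X\otimes\nu'\otimes T).$$
Integrate over $X$ using Proposition 5, and then apply Lemma 6(iii) and (i):
$$\dim\mathcal B=e'\gamma=\oint_T\mathrm{ev}_T(T^*\otimes d\otimes\nu'\otimes T)=\oint_T\mathrm{ev}_T(T^*\otimes d\otimes\nu\otimes T)=d^2 .$$
This proves Theorem A(b). ∎

## 6. Proof of Theorem A(c)

Natural endomorphisms $p$ of the identity functor correspond to morphisms $\hat p\colon Z(\mathbb 1)\to\mathbb 1$ by $\hat p\,i_{\mathbb 1,X}=\mathrm{ev}_X(X^*\otimes p_X)$. By (2) and (3),
$$\Delta_{\mathbb 1,\mathbb 1}i_{\mathbb 1,X}=(i_{\mathbb 1,X}\otimes i_{\mathbb 1,X})(X^*\otimes\mathrm{coev}_X\otimes X).$$
So $p$ is a Reynolds operator exactly when
$$\hat p\,\eta_{\mathbb 1}=\mathrm{id},\qquad(Z(\mathbb 1)\otimes\hat p)\Delta_{\mathbb 1,\mathbb 1}=\eta_{\mathbb 1}\hat p.\tag{11}$$

**The two conditions imply that $d$ is invertible.** Let $\hat p$ satisfy (11). By (4), there is a section $x$ of $Z_0$ in $\mathcal B$. Evaluating $(\lambda_{\mathbb 1}\otimes\hat p)(N\otimes\Delta_{\mathbb 1,\mathbb 1})$ by Lemma 4(iv) and by (11) gives $\lambda_{\mathbb 1}=\nu\otimes\hat p$. Since $\langle\eta_{\mathbb 1}\lambda_{\mathbb 1}(N\otimes x)\rangle=x$, we obtain
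$$\mathrm{id}_{\mathbb 1}=Z_0x=\langle\lambda_{\mathbb 1}(N\otimes x)\rangle=\langle\nu\otimes\hat px\rangle=d\cdot\hat px.$$
The last step uses Lemma 6(i). As $\mathrm{End}(\mathbb 1)$ is commutative, $d$ is invertible.

**Invertibility of $d$ implies the two conditions.** Since $d=Z_0F(\nu)t$, the morphism $Z_0$ has a section in $\mathcal B$. By (4), every half braiding is a retract of a free one. To construct a Reynolds operator we find a section of $\nu$. By Lemma 6(iii), we have $\nu'=\nu$ and $N\otimes\nu=\nu\otimes N$.

First, $\nu$ is monic. For $f\colon P\to N$ we have $f\otimes\nu=\nu f\otimes N$. So $\nu f=\nu f'$ implies $f\otimes\nu=f'\otimes\nu$, and hence $f\otimes X^*\otimes\nu=f'\otimes X^*\otimes\nu$ by Lemma 6(i). Proposition 5 gives $f\otimes d=f'\otimes d$, so $f=f'$.

Next, write $\eta_X$ as the equalizer of $f,f'\colon Z(X)\to M$, and put $v=(\sigma^{FX}_N)^{-1}(N\otimes\eta_X)$. Then $(Z(X)\otimes\nu)v=\nu\otimes\eta_X$. Since $M\otimes\nu$ is monic, $v$ equalizes $f\otimes N$ and $f'\otimes N$. So $v=(\eta_X\otimes N)\chi_X$ for a morphism $\chi_X\colon NX\to XN$, and
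$$(X\otimes\nu)\chi_X=\nu\otimes X.$$
Because the morphisms $X\otimes\nu$ are monic, this equation shows that $\chi$ is natural. Then
$$\tau=\oint_X(\mathrm{ev}_X\otimes N)(X^*\otimes\chi_X)\colon\mathbb 1\to N$$
satisfies $\nu\tau=d$. By Lemma 4(iv), $\hat p=\lambda'_{\mathbb 1}(Z(\mathbb 1)\otimes\tau d^{-1})$ satisfies (11). ∎

## 7. Finite tensor categories over a commutative ring

Let $\Lambda$ be a $k$-algebra that is finitely generated and projective as a $k$-module. A *lattice* is a left $\Lambda$-module that is finitely generated and projective over $k$.

**Definition.** A *finite multitensor category over $k$* is the category $\mathcal C$ of lattices over such a $\Lambda$, with a $k$-bilinear rigid monoidal structure for which, naturally in $X$ and $Y$,
$$XY\cong M\otimes_{\Lambda\otimes_k\Lambda}(X\otimes_kY).\tag{12}$$
Here $M$ is a $(\Lambda,\Lambda\otimes_k\Lambda)$-bimodule over $k$ that is finitely generated and projective on the right. We call $\mathcal C$ a *finite tensor category* if moreover $\mathrm{End}(\mathbb 1)=k$ and the action map $\Lambda\to\mathrm{End}_k(\mathbb 1)$ is surjective.

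For a Hopf algebra $\Lambda$, take $M=\Lambda\otimes_k\Lambda$. Idempotent completions of fusion categories are the examples with $\Lambda=k^n$ and free multiplicity modules.

Over a perfect field, condition (12) is automatic. Indeed, biexactness of the product gives a bimodule $M$ satisfying (12) and $\mathrm{Tor}_1(M,X\otimes_kY)=0$. Every simple $\Lambda\otimes_k\Lambda$-module is a summand of some $X\otimes_kY$, so $M$ is projective.

### Proof of Theorem B

Iterating (12), we can write
$$X_1\cdots X_n=\Theta_n(X_1\otimes_k\cdots\otimes_kX_n),$$
where $\Theta_n$ is tensor product with a bimodule that is finitely generated and projective over $\Lambda^{\otimes n}$. The functor $\Theta_n$ is defined on all modules. It is exact, preserves colimits, and takes lattices to lattices. For functors on $\mathcal C$, "exact" refers to short exact sequences of lattices.

**Step 1: (H1).** Let $J\colon\mathcal C^{\mathrm{op}}\to\mathcal C$ be $k$-linear. Since $Y=\mathrm{Hom}(\Lambda,Y)$, the Yoneda lemma gives $\int^YJ(Y)\otimes_kY=J(\Lambda)$ in $\Lambda\otimes_k\Lambda$-modules. The second action on $J(\Lambda)$ comes from functoriality. Therefore
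$$\int^YJ(Y)XY=\Theta_3(J(\Lambda)\otimes_kX),$$
with the two actions on $J(\Lambda)$ placed in the outer positions. This module is a lattice, so it is a coend in $\mathcal C$.

Taking $J(Y)=Y^*$ shows that $Z$ exists and is $k$-linear and exact. Taking $J(Y)=Z(Y)^*$ and $X=\mathbb 1$ gives the coend of the center, by Lemma 1.

**Step 2: (H2).** A surjection of lattices has a lattice as kernel. So a lattice $P$ is a projective module exactly when $\mathrm{Hom}(P,-)$ is exact on $\mathcal C$. If $P$ is projective, then so are $XP$ and $PX$, by adjunction and exactness of the product. So is $P^*$, being a retract of $P^*PP^*$, and likewise ${}^*P$.

As a $k$-module, $X^*\cong\mathrm{Hom}(\Lambda X,\mathbb 1)$. The functor $X\mapsto\Lambda X$ takes exact sequences to exact sequences of projectives, which split. Hence $X\mapsto X^*$ is exact, and similarly so is $X\mapsto{}^*X$.

It follows that $Z'(X)=Z({}^*X)^*$ is exact. Its left adjoint $Z$ therefore preserves projectives, so $Z'(\Lambda)$ is projective. Exactness also gives $Z'\cong Z'(\Lambda)\otimes_\Lambda-$. This functor has the right adjoint $\mathrm{Hom}_\Lambda(Z'(\Lambda),-)$, which preserves lattices. By duality, $Z$ has a left adjoint. Theorem A(a) now proves Theorem B(a).

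**Step 3: (H3).** From now on, let $\mathcal C$ be a finite tensor category. Let $I$ be the annihilator of $\mathbb 1$ in $\Lambda$. Then $\Lambda/I=\mathbb 1\otimes_k\mathrm{Hom}_k(\mathbb 1,k)$. Dualizing $0\to I\to\Lambda\to\Lambda/I\to0$ gives an exact sequence of $\Lambda\otimes_k\Lambda$-lattices
$$0\to\mathbb 1^*\otimes_k\mathbb 1\to\Lambda^*\to I^*\to0.\tag{13}$$
Its first map is the coprojection of $\int^YY^*\otimes_kY$ at $Y=\mathbb 1$. Applying $\Theta_3(-\otimes_kX)$ exhibits $\eta_X$ as a kernel in $\mathcal C$. So (H3) holds, and Theorem A(b) gives the dimension formula.

**Step 4: $\Theta_2$ is faithful on finitely generated modules.** By exactness, it suffices to show that $\Theta_2(Q)\ne0$ whenever $Q\ne0$ is finitely generated. Choose a homomorphism from $k$ to an algebraically closed field $K$ with $Q_K\neq0$. Then $Q_K$ has a quotient $S\otimes_KS'$, with $S$ and $S'$ simple $\Lambda_K$-modules.

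The associativity and unit constraints for (12) come from bimodule isomorphisms. So (12) defines a biexact monoidal structure on $\Lambda_K$-modules, for which base change is monoidal. Its unit $\mathbb 1_K$ is simple, and $P=\Lambda_K$ has duals.

Since $\mathrm{Hom}(\mathbb 1_K,{}^*P\,S)=\mathrm{Hom}(P,S)\ne0$, the unit embeds in ${}^*P\,S$. Hence $S'$ embeds in ${}^*P\,SS'$, and $SS'\ne0$. As $SS'$ is a quotient of $\Theta_2(Q)_K$, the claim follows.

**Step 5: a Reynolds operator exists if and only if $\mathbb 1$ is projective.** A natural endomorphism of the identity functor is multiplication by a central element $z\in\Lambda$. Since $Z_0\eta_{\mathbb 1}=\mathrm{id}$, it is a Reynolds operator exactly when $1-z\in I$ and the endomorphism $\Theta_2(z^*)$ of $Z(\mathbb 1)=\Theta_2(\Lambda^*)$ has image inside that of $\eta_{\mathbb 1}$. By (13) and Step 4, the latter condition means $zI=0$. So a Reynolds operator exists exactly when $I$ is generated by a central idempotent.

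In that case $\mathrm{End}_k(\mathbb 1)$ is a direct factor of $\Lambda$, so $\mathbb 1$ is projective.

Conversely, if $\mathbb 1$ is projective, then so is every lattice $X=X\mathbb 1$. Thus all exact sequences of lattices split, and by $k$-duality so do those of right lattices. Therefore $I=\Lambda f=f'\Lambda$ for idempotents $f,f'$. Then $f=f'f=f'$, and this element is central because $fx=fxf=xf$ for all $x\in\Lambda$.

**Step 6: conclusion.** Suppose $\dim\mathcal C$ is invertible. By Theorem A(c) and Step 5, all lattices are projective. So free half braidings have the lifting property for surjections in $\mathcal B$. Every half braiding is a retract of a free one, so all surjections in $\mathcal B$ split.

Conversely, suppose all surjections in $\mathcal B$ split. Then the counits $F(V)\to V$ split. A surjection $\Lambda^{\oplus n}\to\mathbb 1$ extends to a split surjection $F(\Lambda^{\oplus n})\to\mathbb 1$. Since $Z$ preserves projectives, $\mathbb 1$ is projective. By Step 5 and Theorem A(c), $\dim\mathcal C$ is invertible. ∎

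## 8. Proof of Theorem C

Let $k=\mathbb C[s]$, and let $\Sigma$ be the group of finitely supported permutations of $G\times\mathbb N$. The group $G$ acts on $G\times\mathbb N$ by left translation, hence on $\Sigma$ by conjugation $y\mapsto{}^gy$. Let $|x|$ be the number of points moved by $x\in\Sigma$. Then $\delta(x,y)=|x^{-1}y|$ is a bi-invariant and $G$-invariant metric on $\Sigma$.

**The category.** An object of $\mathcal C$ is a graded free $k$-module $X=\bigoplus_{x\in\Sigma}X_x$ of finite rank, with a $G$-action satisfying $gX_x=X_{{}^gx}$. A morphism is a $G$-equivariant linear map whose component $X_x\to Y_y$ is divisible by $s^{\delta(x,y)}$ for all $x,y$. Morphisms compose by the triangle inequality.

The tensor product is $\otimes_k$, with degrees multiplied in $\Sigma$. It is functorial because $\delta$ is bi-invariant. Duals are linear duals with inverted degrees, and the usual evaluations and coevaluations preserve degrees. So $\mathcal C$ is spherical, with the ordinary trace. Its Hom modules are free of finite rank, and $\mathrm{End}(\mathbb 1)=k$.

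**Claim.** *The natural families $\alpha_Y\colon XY\to YW$ are exactly the maps $v\otimes u\mapsto u\otimes a(v)$, where $a\colon X\to W$ is equivariant and its component $X_x\to W_w$ is divisible by $s^{|x|+|w|}$.*

*Proof.* Every equivariant linear map between objects becomes a morphism after multiplication by a power of $s$. Since all modules are torsion-free, $\alpha$ is natural with respect to all equivariant linear maps.

For $y\in\Sigma$, let $Y(y)$ be the regular representation with basis vector $e_g$ in degree ${}^gy$. Write $\alpha_{Y(1)}(v\otimes e_1)=\sum_ge_g\otimes a_g(v)$. Naturality with respect to the maps $kG\to Y$ gives
$$\alpha_Y(v\otimes u)=\sum_ggu\otimes a_g(v)\quad\text{for all }Y.$$
Taking $Y=Y(y)$ shows that the component $X_x\to W_w$ of $a_g$ is divisible by $s^{\delta(xy,\,{}^gy\,w)}$ for every $y\in\Sigma$.

Let $g\ne1$, and let $y$ be supported in $\{1\}\times\mathbb N$. Then $y$ and ${}^gy$ have disjoint supports, so $\delta(xy,{}^gy\,w)\ge2|y|-|x|-|w|$. This is unbounded in $y$, so $a_g=0$.

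For $g=1$ we have $\delta(xy,yw)=|w^{-1}\cdot y^{-1}xy|\le|x|+|w|$. Equality holds when $y^{-1}xy$ and $w$ have disjoint supports, and such a $y$ exists. So the stated divisibility is necessary and sufficient. Finally, $a=a_1=\alpha_{\mathbb 1}$ is equivariant. ∎

**The coends $Z(X)$.** Let $X^0$ be the representation $X$ placed in degree $1\in\Sigma$. Let $\eta_X\colon X\to X^0$ be multiplication by $s^{|x|}$ on $X_x$. The maps $a$ in the claim are exactly the composites $f\eta_X$, for unique morphisms $f\colon X^0\to W$. Hence $Z(X)$ exists and equals $X^0$.

**The center.** For a half braiding on $X$, the corresponding map is $a=\sigma_{\mathbb 1}=\mathrm{id}_X$. So the identity of $X_x$ is divisible by $s^{2|x|}$. This forces $X=X^0$, and the half braiding is the flip. Conversely, the flip is a half braiding on every object concentrated in degree $1$.

Thus $\mathcal Z(\mathcal C)=\mathrm{Rep}_k(G)$ with its symmetric braiding. This category has a coend, the module of functions $G\to k$, so (H1) holds. All double braidings are identities, so the Drinfeld map factors through $\mathbb 1$. Since the coend has rank $|G|>1$, the center is not modular. ∎
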